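\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Tri}{\mathrm{Tri}}
\newcommand{\Eq}{\mathcal E}

\title{Convex Evidence and the Limits of Price Discrimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much can consumers gain from controlling their data if the only facts they can certify are convex, such as bounds on linear scores? The answer depends on the dimension of the data. With $k\ge2$ attributes, in every market with a bounded density, equilibria of the disclosure game approach a share of at least $1-1/k$ of the largest consumer surplus that any information structure can deliver. The order $1/k$ of the loss is sharp. If one attribute is unrelated to willingness to pay, nothing is lost, and equilibria approach every payoff in the Bergemann--Brooks--Morris triangle. The guarantees for consumers extend to any number of competing firms. They follow from a general result on disclosure games: convex evidence approximates every segmentation whose segments lie in hyperplanes. The equilibria use overlapping messages built from Besicovitch's solution to the Kakeya needle problem.
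\end{abstract}

\section{Introduction}

Privacy law increasingly lets a consumer decide what sellers learn about her. Whether she benefits depends on what she is able to prove. She may be able to document that her income is below a threshold, or that a score computed from her records falls in some range. It is harder to imagine her documenting that she is either poor or rich but not in between.

Ali, Lewis, and Vasserman (2023; henceforth ALV) capture this restriction by allowing a consumer to certify any \emph{convex} set of attributes that contains her own. They show that such evidence can help consumers. They leave open how much it can help when consumers have several attributes. For competitive markets, they describe a comparison across all equilibria as apparently intractable.\footnote{References to ALV follow the August 2020 version, arXiv:1912.04774. See its Sections 3.4 and 4.2.}

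The natural yardstick is information design. Bergemann, Brooks, and Morris (2015; henceforth BBM) identify all payoffs that can result from giving a monopolist information about valuations. Ali, Kleiner, and Zhang (2024; henceforth AKZ) prove that voluntary disclosure approaches all of these payoffs if the consumer can certify \emph{arbitrary} closed sets. They also prove that intervals generally fall short, because good segmentations pool low and high valuations while leaving out those in between. Convex evidence thus appears to be fundamentally weaker than design.

This paper asks: \emph{how much does convexity cost consumers?} We show that it costs at most one dimension of their data.

\paragraph{A Preview:} Call a segmentation \emph{flat} if each of its segments lies in a hyperplane. When types have $k\ge2$ dimensions, every flat segmentation is a limit of equilibria with convex evidence (Proposition~\ref{p:flat}). This has three consequences.

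First, in every monopoly market, equilibria approach the whole BBM triangle scaled by the factor $1-1/k$ (Proposition~\ref{p:guarantee}). Consumers can therefore obtain nearly half of the maximal consumer surplus with two attributes, and nearly 99\% with a hundred. No shape restriction is placed on demand or on the correlation between attributes and valuations. The loss is of order $1/k$ in the worst case, even allowing for mixed strategies (Proposition~\ref{p:sharp}).

Second, equilibria approach the entire triangle if one linear score is independent of the valuation, or if enough attributes are only weakly informative about it (Proposition~\ref{p:exact}). An analogous conclusion holds in general disclosure games (Proposition~\ref{p:general}).

Third, the guarantees for consumers carry over to oligopoly (Proposition~\ref{p:oligopoly}). In ALV's model with $n$ firms, consumers can approach at least a share $1-1/n$ of the largest gain over full disclosure that any equilibrium of any disclosure technology could provide.

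\paragraph{Implications:} Attributes that say nothing about willingness to pay can be valuable to consumers, because they allow convex statements to sort consumers in new ways. In a market with uniform valuations, making one irrelevant number verifiable raises the attainable consumer surplus by half. Moreover, when data are rich, a certifier need not be able to verify disjunctions. Like those of ALV and AKZ, these are statements about what some equilibrium achieves.

\paragraph{Relationship to Literature:} We use ALV's game, which builds on Grossman (1981) and Milgrom (1981), and we use ALV's idea that consumers should reveal themselves to the firms they like less. The closest result is AKZ's equivalence between design and disclosure. We adopt their assumptions on payoffs, their skeptical off-path beliefs, and their device for breaking the receiver's ties. Their theorem relies on unrestricted messages. Our task is to recover its conclusion when every message must admit all intermediate types, and to measure the loss when that is impossible.

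The consumer-optimal information structure under competition is due to Li (2020) and Elliott, Galeotti, Koh, and Li (2021). AKZ argue that unrestricted evidence can approach it. Our bound on segments with few valuations (Lemma~\ref{l:kvalues}) refines BBM's equal-revenue decomposition. The closest such bound that we know is due to Banerjee, Munagala, Shen, and Wang (2024), whose two-value segments secure a quarter of the maximal consumer surplus along with a fairness guarantee.

The geometry has classical sources. Lemma~\ref{l:needle} adapts the construction of Besicovitch (1928) and Perron (1928), written in binary digits as in Keich (1999). It is in the spirit of Falconer's (1986) sets with prescribed projections. Lemma~\ref{l:pack} uses R\"odl's (1985) method of packing in many small random rounds. The worst-case market uses a point configuration of Gale (1956).

\paragraph{Outline:} Section~\ref{s:ex} gives two examples. Section~\ref{s:mon} treats monopoly and general disclosure games, Section~\ref{s:comp} treats competition, and Section~\ref{s:conc} concludes. All proofs are in the Appendix.

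\section{Two Examples}\label{s:ex}

\subsection{A Monopolist and an Irrelevant Attribute}

A consumer's valuation $t_1$ is uniform on $[0,1]$. Uniform pricing gives the seller $1/4$ and the consumer $1/8$. If she can certify intervals, the best interval partition gives her $1/6$ (ALV). The best information structure gives her $1/4$ (BBM).

Now give her a second attribute $t_2$, uniform on $[0,1]$, independent of $t_1$, and irrelevant to payoffs. She can certify any closed convex subset of the square that contains $(t_1,t_2)$.

\begin{observation}\label{o:square}
There are pure-strategy equilibria in which every type buys and consumer surplus is arbitrarily close to $1/4$.
\end{observation}

To see the difficulty, suppose we want to offer a low price to one group near the left edge of the square and another near the right edge. A convex set that joins them also contains the types in between. These types would claim the discount, and the seller would then withdraw it.

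The remedy is to use many thin messages at once. One can arrange thin strips so that they are disjoint near the two groups but overlap so heavily elsewhere that their union has almost no area there. Each strip still contains many intruders, but all of the strips contain largely the \emph{same} intruders. An intruder sends only one message. Once the intruders are divided among the strips, they are a negligible part of a typical pool.

\subsection{Competition Among Many Firms}

There are $n\ge2$ firms, and the consumer must buy from one of them. Her values $t_1,\dots,t_n$ are independent and uniform on $[0,1]$. Uniform pricing yields the price $1/n$, and full disclosure yields an average price of $1/(n+1)$.

\begin{observation}\label{o:cube}
With convex evidence, the supremum of consumer surplus over all equilibria, pure or mixed, is
\[
\frac n{n+1}-\frac1{n+1}\Big(\frac n{n+1}\Big)^n .
\]
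No other disclosure technology or information structure does better.
\end{observation}

With many firms, the average price can thus be brought down to about $1/e$ of its level under uniform pricing. No attribute has been added here. The consumer's values for the products she does not buy already supply the spare dimension.

\section{Convex Disclosure to a Monopolist}\label{s:mon}

\subsection{Environment}

\paragraph{The Market.} The type space $T\subset\R^k$ is compact and convex, with $k\ge2$. The prior $\mu$ has a bounded density on $\R^k$. Type $t$ values the good at $v(t)\ge0$, where $v$ is continuous with maximum $\bar v$. Production is costless. For a belief $\beta$, let $\pi(\beta)\equiv\max_p p\,\beta(v\ge p)$. Write $\pi^*\equiv\pi(\mu)$ and $W\equiv\int v\,d\mu$.

\paragraph{The Game.} The consumer learns $t$ and sends a \emph{message}, which is a closed convex set $M$ with $t\in M\subseteq T$. The seller then sets a price $p\in[0,\bar v]$, and the consumer buys if $v(t)\ge p$. Messages and prices may be random. An equilibrium is a perfect Bayesian equilibrium in which the belief after $M$ is supported in $M$. Let $\Eq$ be the closure of the set of equilibrium pairs $(u,\pi)$ of expected consumer surplus and profit.

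\paragraph{The Benchmark.} A \emph{segmentation} is a distribution $\sigma$ over beliefs with mean $\mu$. It \emph{achieves} a payoff pair if that pair results from some optimal, possibly random, pricing of its segments. Define
\[
\Tri(x)\equiv\{(u,\pi):u\ge0,\ \pi\ge x,\ u+\pi\le W\}.
\]
BBM show that the achievable pairs form the triangle $\Tri(\pi^*)$. Since the seller can ignore messages, $\Eq\subseteq\Tri(\pi^*)$. The largest conceivable consumer surplus is $W-\pi^*$.

\subsection{Convexity Costs at Most One Dimension}

A measure is \textbf{flat} if it is carried by an affine hyperplane. A segmentation is flat if almost all of its beliefs are. The hyperplane may vary across beliefs, and within it the belief is unrestricted.

\begin{proposition}\label{p:flat}
Every flat segmentation is a weak limit of equilibrium segmentations. Every payoff pair achieved by a flat segmentation lies in $\Eq$.
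\end{proposition}

In effect, the consumer can commit to any information structure, provided that it also reveals one linear equation satisfied by her type. The proof constructs a finite menu of convex messages. Each message has a \emph{core} of types who can send no other message on the menu. The cores cover almost all types and reproduce the desired beliefs. The choices of the remaining types then hardly matter, and a fixed-point argument settles them.

\subsection{A Guarantee for Every Market}

\begin{proposition}\label{p:guarantee}
In every market,
\[
\Tri\Big(\pi^*+\frac{W-\pi^*}{k}\Big)\ \subseteq\ \Eq\ \subseteq\ \Tri(\pi^*).
\]
In particular, for every $\varepsilon>0$, some equilibrium gives consumers at least $(1-1/k)(W-\pi^*)-\varepsilon$.
\end{proposition}

Any $k$ points of $\R^k$ lie in a hyperplane, so it suffices to split the market into segments of $k$ types each. We do so by repeatedly removing an equal-revenue segment on $k$ well-spaced valuations. If the valuations are far apart, the segment contains a lot of surplus relative to its profit. If they are close together, removing the segment lowers the profit on the remaining market almost one for one. The two effects balance at the share $1/k$.

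\subsection{When Nothing Is Lost}

An \textbf{uninformative hyperplane} is a random hyperplane $H$, jointly distributed with $t$, that contains $t$ almost surely and is independent of $v(t)$.

\begin{proposition}\label{p:exact}
If there is an uninformative hyperplane, then $\Eq=\Tri(\pi^*)$. One exists in each of the following cases.
\begin{enumerate}
\item[(a)] Some nonzero linear function of $t$ is independent of $v(t)$.
\item[(b)] For some $\Lambda\ge1$, there are $r\ge1+2\Lambda\ln(2\Lambda)$ attributes whose joint law given $v(t)$ has a density between $1/\Lambda$ and $\Lambda$ with respect to their unconditional joint law.
\end{enumerate}
\end{proposition}

Case (b) shows that exact independence is not needed. The idea is to hide the true attributes among decoys and to reveal only the hyperplane that they span together.

The equilibria behind Proposition~\ref{p:flat} may involve random prices. Call $v$ \textbf{polyhedral} if it extends continuously to $\R^k$ and is affine and nonconstant on each component of the complement of finitely many hyperplanes. Nonconstant linear valuations are an example.

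\begin{proposition}\label{p:pure}
Let $v$ be polyhedral and $\varepsilon>0$. There is a pure-strategy equilibrium in which every type buys and $u\ge(1-1/k)(W-\pi^*)-\varepsilon$. If there is an uninformative hyperplane, there is such an equilibrium with $u\ge W-\pi^*-\varepsilon$.
\end{proposition}

\subsection{The Rate Cannot Be Improved}

\begin{proposition}\label{p:sharp}
For every $k\ge2$ there is a market, with $T$ a box, $v(t)=t_1$, and a smooth positive density on $T$, in which every equilibrium, pure or mixed, has
\[
u\le\Big(1-\frac1{120k}\Big)(W-\pi^*).
\]
\end{proposition}

The worst-case share of consumer surplus lost to convexity therefore lies between $1/(120k)$ and $1/k$. In the market that we construct, about $4k$ clusters of types surround a central cluster. A message that does not enclose the center misses a quarter of the clusters, which tells the seller something of value. Messages that do enclose the center are all available to the central types, so they cannot offer these types different terms.

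\subsection{Discussion: Beyond Pricing}\label{s:general}

Replace the price by an action $a$ in a compact metric space. The sender's payoff $u_S(a,t)$ is continuous, and the receiver's payoff is bounded and measurable. Let $a^*(\beta)\neq\emptyset$ be the receiver's set of optimal actions and $U_R(\beta)$ his value. Let $u^+(\beta)$ and $u^-(\beta)$ be the sender's highest and lowest expected payoffs over $a^*(\beta)$. Fix a measurable selection $\underline a(t)\in a^*(\delta_t)$.
\begin{enumerate}
\item[(A1)] If $a\in a^*(\beta)$ and $t\in\operatorname{supp}\beta$, then $u_S(a,t)\ge u_S(\underline a(t),t)$.
\item[(A2)] Each message $M$ contains a type $\hat t_M$, chosen measurably, such that $u_S(\underline a(\hat t_M),t)\le u_S(\underline a(t),t)$ for all $t\in M$.
\item[(A3)] $U_R$ is continuous and $a^*$ has a closed graph. For each $\varepsilon>0$ and each sign $\pm$, there is a measurable map from beliefs $\beta$ to beliefs $\beta_\pm\le(1+\varepsilon)\beta$ such that both $u^+(\beta_\pm)$ and $u^-(\beta_\pm)$ are within $\varepsilon$ of $u^\pm(\beta)$.
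\end{enumerate}
These are AKZ's three assumptions, with the last stated in terms of payoffs. Unlike AKZ, we take $u_S$ to be jointly continuous.

\begin{proposition}\label{p:general}
Proposition~\ref{p:flat} holds in every game that satisfies (A1)--(A3). Suppose further that payoffs depend on $t$ only through a statistic $\theta(t)$, and that some random hyperplane containing $t$ is independent of $\theta(t)$. Then every payoff pair achievable by information design is a limit of equilibrium payoffs with convex evidence.
\end{proposition}

Thus, in these games, adding one irrelevant verifiable attribute makes convex evidence as powerful as arbitrary evidence.

\section{Convex Disclosure to Competing Firms}\label{s:comp}

Keep $T$ and $\mu$ as above. There are $n\ge2$ firms with zero costs, and the consumer's value for firm $i$'s product is an affine function $v_i(t)$. She either must buy or has an outside option, which we treat as an option with value $v_0\equiv0$ and price $0$. No two value functions differ by a constant. She privately sends a convex message to each firm, and the firms then simultaneously set nonnegative prices. She breaks ties in favor of the option with the higher value. ALV's $n$-firm model is the case in which $k=n$, $v_i(t)=t_i$, and she must buy.

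Firm $i$'s \emph{margin} is $m_i\equiv v_i-\max_{j\ne i}v_j$, and its \emph{territory} is the convex set $T_i\equiv\{t\in T:m_i(t)\ge0\}$. Let $W\equiv\int\max_jv_j\,d\mu$ and $\pi_i^*\equiv\max_{p\ge0}p\,\mu(m_i\ge p)$. Define
\[
u^{\rm full}\equiv W-\sum_i\int_{T_i}m_i\,d\mu,\qquad u^{\max}\equiv W-\sum_i\pi_i^*.
\]
The first is consumer surplus under full disclosure. The second is the information-design optimum of Li (2020) and Elliott et al.\ (2021). Whatever the disclosure technology or information structure, firm $i$ can ignore its information, charge $p$, and sell to every type with $m_i>p$. Hence no equilibrium gives consumers more than $u^{\max}$.

\begin{proposition}\label{p:oligopoly}
For every $\varepsilon>0$ there is an efficient pure-strategy equilibrium with
\[
u\ \ge\ u^{\rm full}+\Big(1-\frac1k\Big)\big(u^{\max}-u^{\rm full}\big)-\varepsilon .
\]
Suppose that, conditional on each territory $T_i$ of positive probability, some random hyperplane containing $t$ is independent of $m_i(t)$. Then the supremum of consumer surplus over all equilibria equals $u^{\max}$.
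\end{proposition}

The consumer reveals her type to every firm but her favorite. Toward her favorite, she behaves as in Proposition~\ref{p:pure}. Deterministic prices are important here. If the favorite's price sometimes exceeded its margin, a rival could profit by charging more than zero.

\section{Conclusion}\label{s:conc}

Convexity is a serious restriction on what a consumer can achieve when her data consist of one number. We have shown that its cost falls in inverse proportion to the number of verifiable attributes, and that one irrelevant attribute removes the cost altogether.

The results have limits. Payoffs are approached, and we do not claim that they are attained exactly. The comparisons are ex ante, so some types may pay more than under uniform pricing. Full disclosure remains an equilibrium, so consumers still need to coordinate. The menus that we construct are finite but very large. We leave open how much small menus can achieve, and what the exact constant in the $1/k$ rate is.

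\section*{References}
{\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Ali, S.~N., A.~Kleiner, and K.~Zhang (2024): ``From Design to Disclosure,'' arXiv:2411.03608; forthcoming, \emph{Review of Economic Studies}.
\item Ali, S.~N., G.~Lewis, and S.~Vasserman (2023): ``Voluntary Disclosure and Personalized Pricing,'' \emph{Review of Economic Studies}, 90, 538--571.
\item Banerjee, S., K.~Munagala, Y.~Shen, and K.~Wang (2024): ``Fair Price Discrimination,'' \emph{Proceedings of SODA}; arXiv:2305.07006.
\item Bergemann, D., B.~Brooks, and S.~Morris (2015): ``The Limits of Price Discrimination,'' \emph{American Economic Review}, 105, 921--957.
\item Besicovitch, A.~S. (1928): ``On Kakeya's Problem and a Similar One,'' \emph{Mathematische Zeitschrift}, 27, 312--320.
\item Elliott, M., A.~Galeotti, A.~Koh, and W.~Li (2021): ``Market Segmentation Through Information,'' working paper.
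\item Falconer, K.~J. (1986): ``Sets with Prescribed Projections and Nikodym Sets,'' \emph{Proceedings of the London Mathematical Society}, 53, 48--64.
\item Gale, D. (1956): ``Neighboring Vertices on a Convex Polyhedron,'' in \emph{Linear Inequalities and Related Systems}, Princeton University Press, 255--263.
\item Grossman, S.~J. (1981): ``The Informational Role of Warranties and Private Disclosure about Product Quality,'' \emph{Journal of Law and Economics}, 24, 461--483.
\item Keich, U. (1999): ``On $L^p$ Bounds for Kakeya's Maximal Function and the Minkowski Dimension in $\R^2$,'' \emph{Bulletin of the London Mathematical Society}, 31, 213--221.
\item Li, W. (2020): ``Using Information to Amplify Competition,'' arXiv:2010.05342.
\item Milgrom, P.~R. (1981): ``Good News and Bad News: Representation Theorems and Applications,'' \emph{Bell Journal of Economics}, 12, 380--391.
\item Perron, O. (1928): ``\"Uber einen Satz von Besicovitsch,'' \emph{Mathematische Zeitschrift}, 28, 383--386.
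\item R\"odl, V. (1985): ``On a Packing and Covering Problem,'' \emph{European Journal of Combinatorics}, 6, 69--78.
\end{list}}

\appendix
\section{Appendix}

We write $|S|$ for Lebesgue measure, $\|\cdot\|$ for the total variation norm, $\alpha|_S$ for the restriction of a measure $\alpha$ to $S$, and $v_*\alpha$ for its image under $v$.

\subsection{Two Geometric Lemmas}

\begin{lemma}[Needle Lemma]\label{l:needle}
Let $x_1,\dots,x_r$ be distinct points of a hyperplane $H\subset\R^k$. Let $w_1,\dots,w_r>0$ and $\delta>0$. There are an integer $J$ and cubes $Q_i\subset H$ such that the following holds for all small $s>0$. There are compact convex sets $C_1,\dots,C_J$ and pairwise disjoint sets $e_{ji}\subset C_j$, with $e_{ji}$ within distance $\delta$ of $x_i$, such that, writing $e_j\equiv\bigcup_ie_{ji}$,
\begin{enumerate}
\item[(a)] $|e_{ji}|=sw_i/J$, and $e_j\cap C_{j'}=\emptyset$ whenever $j\ne j'$;
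\item[(b)] $\big|\bigcup_j(C_j\setminus e_j)\big|\le\delta s$;
\item[(c)] if an affine function is nonconstant on $H$, then its law under the uniform distribution on $e_{ji}$ converges in total variation, as $s\to0$, to its law under the uniform distribution on $Q_i$.
\end{enumerate}
\end{lemma}

We call the family $(C_j)$ a \emph{bundle} and the sets $e_{ji}$ its \emph{ends}.

\begin{proof}
Use coordinates $(y,z)\in\R^{k-1}\times\R$ in which $H=\{z=0\}$ and the $x_i$ differ in every coordinate of $y$. Let $K\subset H$ be a cube containing the $x_i$ in its interior. Let $Q_i\subset K$ be disjoint, closed, axis-parallel cubes centered at the $x_i$, with volumes proportional to the $w_i$ and diameters below $\delta$. Put $Q\equiv\bigcup_iQ_i$.

\smallskip\noindent\underline{Step 1: Slabs.} If the cubes are small enough, each $y\in K\setminus Q$ lies on a hyperplane of $\R^{k-1}$ that misses $Q$. Indeed, if $y$ is in a small fixed neighborhood of some $x_i$, a coordinate hyperplane through $y$ works. Every other $y$ lies on a hyperplane that misses all of the $x_i$, and by compactness it can be chosen to miss them by a uniform distance.

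After scaling, there is thus an affine function $\ell$ with $\ell(y)=1/4$ and $\ell\notin[-1,2]$ on $Q$. The open slabs $\{0<\ell<1/2\}$ cover $K\setminus Q$. Given $\varepsilon>0$, finitely many of them, defined by $\ell_1,\dots,\ell_S$, cover all of $K\setminus Q$ except a set of measure at most $\varepsilon|Q|$.

\smallskip\noindent\underline{Step 2: Compression over one slab.} A \emph{strip} of thickness $w$ is a set $\{(y,z):y\in K,\ |z-g(y)|\le w/2\}$ with $g$ affine. Fix one of the functions $\ell$ and an integer $n$, and let $\rho\equiv n/(2n+2)$. Consider the $2^n$ strips of thickness $\rho^n/2$ centered on
\[
g_\omega(y)\equiv\sum_{i=1}^n\omega_i\,\rho^i\Big(\ell(y)-\frac in\Big),\qquad\omega\in\{0,1\}^n .
\]
Their total thickness is $(2\rho)^n/2\ge1/(2e)$.

Let $y\in Q$ and $b_i\equiv\rho^i|\ell(y)-i/n|$. Since $|\ell(y)-i/n|\ge1$, we have $b_{i+1}\le\rho(1+1/n)b_i=b_i/2$. If $\omega$ and $\omega'$ first differ in place $i$, then
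\[
|g_\omega(y)-g_{\omega'}(y)|\ge b_i-\sum_{i'>i}b_{i'}\ge2^{i-n}b_i\ge b_n\ge\rho^n .
\]
So the strips are disjoint above $Q$.

Now let $0<\ell(y)<1/2$ and $i_0\equiv\lfloor n\ell(y)\rfloor$. The digits after place $i_0$ move $g_\omega(y)$ within an interval of length at most $\sum_{i>i_0}2^{-i}(i-i_0)/n=2^{1-i_0}/n$. So the vertical section of the union of the strips above $y$ has length at most
\[
2^{i_0}\big(2^{1-i_0}/n+2^{-n}\big)\le 2/n+2^{-n/2}\equiv\eta_n .
\]
All of the strips lie in $\{|z|\le\max_K|\ell|+2\}$. A vertical contraction that does not depend on $n$ therefore fits this pattern into a strip of thickness one.

\smallskip\noindent\underline{Step 3: Iteration.} Start with the strip $\{|z|\le1/2\}$. For $\ell=\ell_1,\dots,\ell_S$ in turn, replace each current strip by a vertically scaled and sheared copy of the pattern for $\ell$ that fits inside it. The result is $J=2^{nS}$ strips of equal thickness that are disjoint above $Q$. Their total thickness $\Theta$ is bounded below by a positive constant that does not depend on $n$.

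At every stage the total thickness is at most one, and the union only shrinks. Hence the final union has sections of length at most $\eta_n$ above each slab, and at most $\Theta$ elsewhere. Its volume outside $Q\times\R$ is at most $|K|\eta_n+\varepsilon|Q|\Theta$. For large $n$ this is at most $2\varepsilon$ times its volume $|Q|\Theta$ above $Q$.

Take $\varepsilon=\delta/(2\sum_iw_i)$. Contract vertically until the volume above $Q$ is $s\sum_iw_i$. Let the $C_j$ be the resulting strips and let $e_{ji}\equiv C_j\cap(Q_i\times\R)$. This gives (a) and (b).

For (c), a uniform point of $e_{ji}$ has the form $(y,\zeta(g_j(y)+\xi))$, where $y$ is uniform on $Q_i$, $\xi$ is bounded and independent of $y$, and $\zeta\to0$ with $s$. Pick a coordinate of $y$ on which the affine function depends. Conditional on $\xi$ and the other coordinates, the function is uniform on an interval whose endpoints converge to those for $\zeta=0$.
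\end{proof}

A \emph{menu} is a finite family of messages $C_j$, grouped into bundles $g$, together with \emph{cores} $E_j\subseteq C_j$ such that $\mu(E_j)>0$ and $E_j\cap C_{j'}=\emptyset$ for $j\ne j'$. Let $\lambda_j$ be the law of $v$ given $E_j$, and let $\lambda_g$ be its law given $\bigcup_{j\in g}E_j$.

\begin{lemma}[Packing Lemma]\label{l:pack}
For every flat segmentation $\sigma$ there is a sequence of menus along which
\begin{enumerate}
\item[(i)] $\sum_j\mu(E_j)\,\delta_{\mu(\cdot\mid E_j)}\to\sigma$ weakly, and in particular $\sum_j\mu(E_j)\to1$;
\item[(ii)] $\sum_g\mu\big(\bigcup_{j\in g}(C_j\setminus E_j)\big)\to0$;
\item[(iii)] if $v$ is polyhedral, $\sum_g\sum_{j\in g}\mu(E_j)\|\lambda_j-\lambda_g\|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be a closed ball containing the unit neighborhood of $T$. Give finite measures on $D$ the norm $\|\alpha\|_{BL}\equiv\sup\{\int\chi\,d\alpha:|\chi|\le1,\ \operatorname{Lip}\chi\le1\}$. Fix a Lipschitz map $\psi$ from probability measures on $D$ to a Euclidean space, with first coordinate equal to $1$. Define $\phi(\alpha)\equiv\alpha(D)\,\psi(\alpha/\alpha(D))$ and $\phi(0)\equiv0$. The map $\phi$ is Lipschitz and positively homogeneous.

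Countably many Lipschitz test functions determine weak convergence. It therefore suffices to make $|\sum_j\phi(\mu|_{E_j})-\int\phi\,d\sigma|$ and the sums in (ii) and (iii) arbitrarily small. Constants in $O(\cdot)$ depend only on $\psi$ and $D$.

\smallskip\noindent\underline{Step 1: Discretization.} Let $B$ be a random flat measure of bounded mass whose mean $\nu$ has a density with support in the interior of $D$. Let $\eta>0$. We claim that there are a Lipschitz probability density $\kappa$, supported within distance $\eta$ of the origin, and finitely supported flat measures $b_1,\dots,b_A$ such that
\begin{equation}\label{e:disc}
\Big|\sum_a\phi(b_a)-\E\phi(B)\Big|<\eta,\qquad\Big\|\kappa*\sum_ab_a-\nu\Big\|<\eta .
\end{equation}
First choose $\kappa$ so that $\|\kappa*\nu-\nu\|<\eta/2$. Then approximate $B$, in expected $BL$ distance, by a random measure taking finitely many values, each flat and finitely supported. Absorb the probabilities into the $b_a$. The claim follows because convolution with $\kappa$ is Lipschitz from the $BL$ norm to the total variation norm.

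The inequalities survive small perturbations of the $b_a$. If $v$ is polyhedral, a slight rotation thus ensures that no affine piece of $v$ is constant on the hyperplane of any $b_a$.

\smallskip\noindent\underline{Step 2: Regularization.} Apply Step 1 to $\sigma$, with $\eta$ small. Spread each atom of each $b_a$ uniformly over a disc in its hyperplane, small enough to preserve \eqref{e:disc}. Draw $a$ uniformly, and translate $Ab_a$ by an independent vector with density $\kappa$. The resulting random measure has a mean with Lipschitz density $h_0$.

Let $B$ be its restriction to $U_0\equiv\{h_0>\eta\}$. Let $m$ be the measure on $\R^k$ with density $h\equiv\max\{h_0,\eta\}$. Then $B$ is flat and atomless, it has bounded mass and mean $m|_{U_0}$, and
\begin{equation}\label{e:reg}
\|m|_{U_0}-\mu\|=O(\eta),\qquad\Big|\E\phi(B)-\int\phi\,d\sigma\Big|=O(\eta).
\end{equation}
The function $h$ is bounded, uniformly continuous, and bounded away from zero. For Borel $U\subseteq U_0$, put $Y(U)\equiv\E\phi(B|_U)$. Its first coordinate is $m(U)\le2$.

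\smallskip\noindent\underline{Step 3: One round.} Fix $U\subseteq U_0$ and $\tau\in(0,1)$. We construct finitely many bundles, disjoint sets $E_j\subseteq C_j\cap U$, and a set $U'\subseteq U\setminus\bigcup_jE_j$ such that each of
\begin{equation}\label{e:round}
\Big|\sum_j\phi(m|_{E_j})-\tau Y(U)\Big|,\quad|Y(U')-(1-\tau)Y(U)|,\quad\sum_gm\Big(\bigcup_{j\in g}(C_j\setminus E_j)\Big)
\end{equation}
is $O(\tau^2)$. If $v$ is polyhedral, then also
\begin{equation}\label{e:roundtv}
\sum_g\sum_{j\in g}\|v_*(m|_{E_j})-\nu_g\|=O(\tau^2)
\end{equation}
for suitable positive measures $\nu_g$.

Apply Step 1 to $B|_U$ with tolerance $\eta'$, obtaining a new $\kappa$ and measures $b_a=\sum_iw_{ai}\delta_{x_{ai}}$. For each $a$, apply Lemma~\ref{l:needle} to the points $x_{ai}$ with weights $w_{ai}/h(x_{ai})$ and parameters $\delta$ and $s$. Independently across $a$, place translates of this bundle at the points of a Poisson process with intensity $(\tau/s)\kappa$. Below, $o(1)$ denotes a quantity that vanishes when $s\to0$, then $\delta\to0$, and then $\eta'\to0$.

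Let $N(t)$ be the number of ends that cover $t$. Since ends within a bundle are disjoint, $N(t)$ is Poisson. Its mean is
\[
\bar N(t)=\tau\sum_{a,i}\frac{w_{ai}}{h(x_{ai})}\,\kappa_{ai}(t),
\]
where $\kappa_{ai}(t)$ is an average of $\kappa(t-y)$ over points $y$ within $\delta$ of $x_{ai}$. By \eqref{e:disc} and the uniform continuity of $\ln h$,
\begin{equation}\label{e:mean}
\int|\bar N-\tau\mathbf 1_U|\,dm=o(1).
\end{equation}
Define $E_j\equiv e_j\cap U\cap\{N=1\}$ and $U'\equiv U\cap\{N=0\}$. By \eqref{e:mean}, the expected total mass trimmed from the ends is
\begin{equation}\label{e:trim}
\E\sum_jm(e_j\setminus E_j)=\int_U\bar N(1-e^{-\bar N})\,dm+\int_{U^c}\bar N\,dm\le\tau^2m(U)+o(1).
\end{equation}

\emph{The first quantity.} For a set $e_j$ in a translate of bundle $a$, the measure $(J/s)\,m|_{e_j}$ is within $o(1)\,b_a(D)$ of $b_a$ in the $BL$ norm. The number of translates of bundle $a$, multiplied by $s$, converges to $\tau$ in $L^1$. Hence $\E|\sum_j\phi(m|_{e_j})-\tau Y(U)|=o(1)$. Combine this with \eqref{e:trim}.

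\emph{The second quantity.} Condition on $B$, and fix a test function $\chi$ with $|\chi|\le1$. The mean of $\int_{U'}\chi\,dB$ is $\int_U\chi e^{-\bar N}dB$. The variables $N(t)$ and $N(t')$ are independent unless $t-t'$ is within $2\delta$ of one of the finitely many vectors $x_{ai}-x_{ai'}$. The variance is therefore at most the $B\otimes B$ measure of such pairs. This tends to zero with $\delta$, because $B$ is atomless.

Next, $\E\int_U|e^{-\bar N}-e^{-\tau}|\,dB=o(1)$ by \eqref{e:mean}. The test functions defining the $BL$ norm form a compact set in the supremum norm, so
\[
\E\big\|B|_{U'}-e^{-\tau}B|_U\big\|_{BL}=o(1).
\]
Thus $\E|Y(U')-e^{-\tau}Y(U)|=o(1)$, and $e^{-\tau}=1-\tau+O(\tau^2)$.

\emph{The third quantity.} By Lemma~\ref{l:needle}(b), the parts of the bundles outside their ends have expected total mass at most $A\tau\delta\sup h=o(1)$. Add \eqref{e:trim}.

\emph{The polyhedral case.} The translations have a density. So the ends whose translated point $x_{ai}$ is within $\delta$ of a hyperplane where $v$ changes formula have expected total mass $o(1)$. Around every other end, $v$ is affine and $h$ is constant up to a factor $1+o(1)$. By Lemma~\ref{l:needle}(c), the image under $v$ of $m$ restricted to such an end equals, up to relative error $o(1)$, a measure that depends on the translated bundle and on $i$ but not on $j$. Sum these measures over $i$ to define $\nu_g$, and use \eqref{e:trim}.

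For suitable parameters, the sum of the quantities in \eqref{e:round} and \eqref{e:roundtv} thus has expectation $O(\tau^2)$. Choose a realization that is no worse than this expectation.

\smallskip\noindent\underline{Step 4: Iteration.} Starting from $U_0$, perform $R=\lceil\tau^{-3/2}\rceil$ rounds, each on the set $U'$ left by the previous one. All of the sets $E_j$ are disjoint. The remaining mass is at most $2(1-\tau)^R+O(\tau)$. The first two bounds in \eqref{e:round} telescope, so as $\tau\to0$,
\[
\sum_j\phi(m|_{E_j})\to Y(U_0).
\]
The sums over rounds of the third quantity in \eqref{e:round}, and of \eqref{e:roundtv}, are $O(\sqrt\tau)$.

It remains to pass from $m$ to $\mu$. Since the $E_j$ are disjoint subsets of $U_0$, \eqref{e:reg} gives $\sum_j\|m|_{E_j}-\mu|_{E_j}\|=O(\eta)$. Since $\mu$ has a bounded density, it is at most a multiple of $m$, and the multiple does not depend on $\tau$. So the sum in (ii) vanishes as $\tau\to0$.

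Intersect all sets with $T$. Remove $Z\equiv\bigcup_j(C_j\setminus E_j)$ from every $E_j$, and discard messages whose $E_j$ becomes $\mu$-null. Now $E_j\cap C_{j'}=\emptyset$ for $j\ne j'$, so we have a menu. The $E_j$ lose total mass at most $\mu(Z)$, and the sum in (ii) at most doubles. Normalizing $\nu_g$ and then replacing it by $\lambda_g$ each at most double the total variation error in (iii). Let $\tau\to0$ and then $\eta\to0$.
\end{proof}

\subsection{Proofs of the Propositions}

\begin{proof}[Proof of Propositions \ref{p:flat} and \ref{p:general}]
\underline{Step 1: Pricing satisfies (A1)--(A3).} Take $\underline a(t)=v(t)$, and let $\hat t_M$ maximize $v$ on $M$. Then (A1) and (A2) hold. The function $p\,\beta(v\ge p)$ is jointly upper semicontinuous, and $\pi(\beta)=\sup_pp\,\beta(v>p)$ is lower semicontinuous. So $\pi$ is continuous and the optimal prices have a closed graph.

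If $\pi(\beta)=0$, take $\beta_\pm=\beta$. Otherwise let $p$ be the lowest optimal price for the sign $+$, and the highest for the sign $-$. Optimality implies $\beta(p\le v<p+\varepsilon')>0$ for every $\varepsilon'>0$. Scale $\beta$ by $1+\varepsilon'$ on this set and renormalize. All optimal prices now lie in $[p,p+\varepsilon')$, so (A3) holds for small $\varepsilon'$.

\smallskip\noindent\underline{Step 2: An equilibrium for each menu.} Fix a menu. Consider the profiles $(s_j)$ in $L^\infty(\mu)$ with $0\le s_j\le\mathbf 1_{C_j}$ and $\sum_js_j=\mathbf 1_{\bigcup C_j}$. They form a convex, weak$^*$ compact set. Since $s_j=1$ on $E_j$, the belief $\beta_j\propto s_j\mu$ is well defined and continuous in the profile.

Let the receiver choose lotteries $\tau_j$ on $a^*(\beta_j)$. Let the sender choose a profile to maximize $\sum_j\iint u_S\,s_j\,d\mu\,d\tau_j$, which is jointly continuous. Both correspondences have closed graphs and nonempty convex values. The Kakutani--Fan--Glicksberg theorem gives a fixed point.

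Types outside $\bigcup_jC_j$ send $\{t\}$. After any message $M$ that is not on the menu, the receiver believes $\hat t_M$ and plays $\underline a(\hat t_M)$. By (A2), no such message is better for type $t$ than $\{t\}$. Almost every covered type chooses optimally within the menu and lies in the support of each belief that she induces. By (A1), she does not gain by sending $\{t\}$. Let the remaining null set of types choose optimally between the menu and $\{t\}$. This is an equilibrium.

The types outside the cores have mass $1-\sum_j\mu(E_j)$. By Lemma~\ref{l:pack}(i), the equilibrium segmentations therefore converge to $\sigma$.

\smallskip\noindent\underline{Step 3: Payoffs.} Let a flat $\sigma$ achieve $(u,\pi)$. Then $\pi=\int U_R\,d\sigma$ and $u=\int(cu^++(1-c)u^-)\,d\sigma$ for some $c\in[0,1]$. Split each belief $\beta$ into $\beta_+$, $\beta_-$, and a residual belief, with probabilities $c/(1+\varepsilon)$, $(1-c)/(1+\varepsilon)$, and $\varepsilon/(1+\varepsilon)$. All three are flat. For the new segmentation $\sigma'$, both $\int u^+d\sigma'$ and $\int u^-d\sigma'$ are within $O(\varepsilon)$ of $u$, and $\int U_R\,d\sigma'$ is within $O(\varepsilon)$ of $\pi$.

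Apply Step 2 to $\sigma'$. The function $u^+$ is upper semicontinuous, $u^-$ is lower semicontinuous, and $U_R$ is continuous. So every limit point of the equilibrium payoffs is within $O(\varepsilon)$ of $(u,\pi)$.

\smallskip\noindent\underline{Step 4: Independent hyperplanes.} Let $H$ contain $t$ and be independent of $\theta$. Take any signal $S$, and redraw it from its conditional law given $\theta$, independently of $(t,H)$ given $\theta$. Then $H$ is independent of $(\theta,S)$. Revealing $(S,H)$ yields a flat segmentation, with the same posterior about $\theta$ as $S$ alone. It therefore achieves the same payoffs.
\end{proof}

For a finite measure $G$ on valuations, write $\pi(G)\equiv\max_xxG[x,\infty)$ and $W(G)\equiv\int x\,dG$.

\begin{lemma}[$k$-Value Lemma]\label{l:kvalues}
Let $G$ be supported on a finite set of positive numbers in which distinct pairs have distinct ratios. Then $G$ is a finite sum of measures $G_l$, each supported on at most $k$ points, such that
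\[
\sum_l\pi(G_l)\le\Phi(G)\equiv\Big(1-\frac1k\Big)\pi(G)+\frac1kW(G).
\]
\end{lemma}

\begin{proof}
We use induction on the size of the support $X$. If $X$ has at most $k$ points, the claim follows from $\pi(G)\le W(G)$.

Otherwise, let $r<1$ be the smallest number such that $X$ contains a decreasing chain of $k$ points whose consecutive ratios are all at most $r$. Let $s_1=\max X$. For as long as possible, let $s_{i+1}$ be the largest point of $X$ not above $rs_i$. This greedy chain has at least $k$ points, because it dominates any other such chain term by term.

It has exactly $k$ points. At most one of its consecutive ratios equals $r$. If the chain were longer, we could delete an endpoint of that pair, if there is one, and keep $k$ points with all ratios below $r$. This contradicts the choice of $r$. It follows that each $x\in X$ satisfies $rs_i<x\le s_i$ for some $i\le k$.

Let $\Gamma$ be the measure on $\{s_1,\dots,s_k\}$ with $\Gamma[s_i,\infty)=1/s_i$. Then $\pi(\Gamma)=1$ and $x\Gamma[x,\infty)\ge r$ for all $x\in X$. Moreover,
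\[
W(\Gamma)=1+\sum_{i<k}\Big(1-\frac{s_{i+1}}{s_i}\Big)\ge1+(k-1)(1-r).
\]
Take the largest $c$ with $c\Gamma\le G$. An optimal price for $G-c\Gamma$ lies in $X$, so $\pi(G-c\Gamma)\le\pi(G)-cr$. Hence
\[
\Phi(G)-\Phi(G-c\Gamma)\ge c\Big[\frac{k-1}{k}\,r+\frac{1+(k-1)(1-r)}k\Big]=c=\pi(c\Gamma).
\]
The measure $G-c\Gamma$ has a smaller support, which completes the induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:guarantee}]
Round valuations up, by at most $\varepsilon$, to a positive grid with distinct ratios. Apply Lemma~\ref{l:kvalues} to the law of the rounded valuation. With probability equal to the mass of $G_l=\sum_iw_i\delta_{x_i}$, draw types $t^i$ from $\mu$ conditional on the rounded valuation being $x_i$, and form the belief proportional to $\sum_iw_i\delta_{t^i}$. These beliefs average to $\mu$, and each is supported on at most $k$ types. Since true valuations are at most rounded ones, the total profit $x$ satisfies
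\[
x\le\pi^*+(W-\pi^*)/k+\varepsilon .
\]

Now refine each belief as in BBM. Split off the types with valuation zero. Then repeatedly remove the largest possible multiple of the equal-revenue distribution on the remaining valuations. Each removal lowers the revenue at all remaining valuations by the same amount, so total profit remains $x$. In each resulting segment, every valuation in the support is an optimal price.

The lowest prices achieve $(W-x,x)$, and the highest achieve $(0,x)$. Full revelation achieves $(0,W)$. All of these segmentations are flat, and so are their mixtures. Proposition~\ref{p:flat} gives $\Tri(x)\subseteq\Eq$. Let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:exact}]
Run the preceding construction with an arbitrarily large integer in place of $k$. The segmentations need no longer be flat, but their payoffs approach every point of $\Tri(\pi^*)$. Step 4 of the proof of Proposition~\ref{p:general}, with $\theta=v$, converts them into flat segmentations with the same distribution of posteriors about $v$. So $\Eq=\Tri(\pi^*)$.

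In case (a), let $H$ be the level set of the linear function through $t$.

In case (b), let $\nu$ be the law of the $r$ attributes, and let $f_x$ be their conditional density with respect to $\nu$ given $v=x$. Put
\[
\rho\equiv\Big(1-\frac1{2\Lambda}\Big)^{r-1}\le\frac1{2\Lambda},\qquad \tilde f_x\equiv\frac{f_x-\rho}{1-\rho}\in[0,2\Lambda].
\]
Draw the valuation $x$, and independently draw $Y_1,\dots,Y_r$ i.i.d.\ from $\nu$. For $i<r$, accept $Y_i$ with probability $\tilde f_x(Y_i)/(2\Lambda)$. Let $Y$ be the first accepted draw, or $Y_r$ if none is accepted. Given $x$, the density of $Y$ is $(1-\rho)\tilde f_x+\rho=f_x$.

Draw $t$ from $\mu$ conditional on its valuation being $x$ and its $r$ attributes being $Y$. Then $t$ has law $\mu$. The points $Y_1,\dots,Y_r$ almost surely span an affine hyperplane of $\R^r$. Its preimage in $\R^k$ contains $t$ and is independent of $x$.
\end{proof}

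\begin{proof}[Proof of Proposition \ref{p:pure}]
The last two proofs provide flat segmentations in which each law of $v$ is finitely supported, its lowest valuation is an optimal price, and consumer surplus is close to the stated target. Let $\mathcal G$ be the set of beliefs whose law $\gamma$ of $v$ is finitely supported and has its lowest valuation $p_0>0$ as the \emph{unique} optimal price. Slightly increase the mass on the lowest valuation, splitting off a residual belief as before. This gives a flat $\sigma$ for which
\begin{equation}\label{e:target}
\int_{\mathcal G}\Big(\int v\,d\beta-p_0\Big)\,d\sigma
\end{equation}
is close to the target. Choose $q,c\in(0,1)$ small. After removing from $\mathcal G$ a set of arbitrarily small $\sigma$-measure, each of its members satisfies
\begin{equation}\label{e:strict}
\gamma(\{p_0\})>2q,\qquad\sup_{p_0<x\le\bar v}x\big(\gamma[x,\infty)+c\big)<p_0(1-q+c).
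\end{equation}

\smallskip\noindent\underline{Step 1: Safe prices.} For an atomless law $\lambda$ on $[0,\bar v]$, let $R(x)\equiv x(\lambda[x,\infty)+c)$. Call $p\in(0,\bar v)$ \emph{safe} for $\lambda$ if $R(p)\ge R(x)$ for all $x\in[p,\bar v]$. Suppose that $\lambda$ converges weakly to a law $\gamma$ as in \eqref{e:strict}, and that $p$ is drawn from the lowest fraction $q$ of $\lambda$. We claim that $p\to p_0$ in probability and that $p$ is safe with probability tending to one.

Fix $\eta\in(0,q)$, and let $I$ be the interval between the $\eta$- and $2q$-quantiles of $\lambda$. It shrinks to $\{p_0\}$. With probability $1-\eta/q$, the price lies in $I$, and then $R(p)\ge(\min I)(1-q+c)\to p_0(1-q+c)$. By \eqref{e:strict}, this limit exceeds the limit superior of $\sup_{x\ge\max I}R(x)$.

For $x\in I$ with $x>p$, we eventually have
\[
R(x)-R(p)\le2(x-p)-\frac{p_0}2\,\lambda[p,x].
\]
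The right side can be positive only if $\lambda[p,x]<(4/p_0)(x-p)$. Apply the rising sun lemma to $x\mapsto4x/p_0-\lambda[0,x]$ on $I$. The points $p$ for which such an $x$ exists form, up to endpoints, disjoint intervals $(a,b)$ with $\lambda(a,b)\le4(b-a)/p_0$. Their total $\lambda$-measure is at most $4|I|/p_0\to0$. Letting $\eta\to0$ proves the claim.

\smallskip\noindent\underline{Step 2: One price for each bundle.} Take the menus of Lemma~\ref{l:pack} for $\sigma$. The laws $\lambda_j$ and $\lambda_g$ are atomless because $v$ is polyhedral. For each bundle, draw a price $p_g$ from the lowest fraction $q$ of $\lambda_g$. For $j\in g$, the law of $p_g$ is within $2\|\lambda_j-\lambda_g\|/q$ of the law of a draw from the lowest fraction $q$ of $\lambda_j$.

Sample $j$ with probability proportional to $\mu(E_j)$, and use the Skorokhod representation of the convergence in Lemma~\ref{l:pack}(i). Part (iii) of that lemma and Step 1 show that the expectation of
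\[
\sum_g\ \sum_{j\in g:\ p_g\text{ safe for }\lambda_j}\ \int_{E_j}(v-p_g)^+\,d\mu
\]
has limit inferior at least \eqref{e:target}. Fix prices that do as well as this expectation. Discard the messages for which the bundle's price is not safe.

\smallskip\noindent\underline{Step 3: Dividing the intruders.} Process the bundles in increasing order of price. For bundle $g$, let $Z_g$ be the set of types in $\bigcup_{j\in g}(C_j\setminus E_j)$ that have $v\ge p_g$ and belong to no message retained earlier. Retain a subset $\mathcal J\subseteq g$ that maximizes
\[
c\sum_{j\in\mathcal J}\mu(E_j)-\mu\Big(Z_g\cap\bigcup_{j\in\mathcal J}C_j\Big).
\]
Comparing $\mathcal J$ with $g$ shows that the dropped cores have mass at most $\mu(Z_g)/c$. By Lemma~\ref{l:pack}(ii), the sum of these masses over all bundles vanishes.

Now compare $\mathcal J$ with $\mathcal J\setminus\mathcal I$, for any $\mathcal I\subseteq\mathcal J$. The types in $Z_g$ that can send a message in $\mathcal I$ but none in $\mathcal J\setminus\mathcal I$ have mass at most $c\sum_{j\in\mathcal I}\mu(E_j)$. This is the condition of Hall's supply--demand theorem. So each type in $Z_g\cap\bigcup_{j\in\mathcal J}C_j$ can be assigned to a retained message that contains her, with $C_j$ receiving mass at most $c\mu(E_j)$. Since $\mu$ is atomless, the assignment can be deterministic. Also assign to each retained $C_j$ the types in $E_j$ with $v\ge p_g$. All types that are never assigned send $\{t\}$.

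\smallskip\noindent\underline{Step 4: Equilibrium.} The seller charges $p_g$ after a retained message of bundle $g$. After any other message $M$, he believes in a type that maximizes $v$ on $M$ and charges her valuation. Each type buys, and she pays the smaller of her valuation and the lowest price of a retained message that contains her. She therefore has no profitable deviation.

All senders of a retained $C_j$ have $v\ge p_g$, so the seller gains nothing by lowering the price. Raising it to $x$ changes his revenue by at most
\[
\mu(E_j)\Big(x\lambda_j[x,\infty)-p_g\lambda_j[p_g,\infty)+c(x-p_g)\Big)\le0,
\]
because $p_g$ is safe. By Steps 2 and 3, consumer surplus is asymptotically at least \eqref{e:target}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:sharp}]
\underline{Step 1: An atomic market.} Let $N\equiv4(k-1)$ and $z_j\equiv(-1)^j(1,j,\dots,j^{k-1})$ for $j=1,\dots,N$. For every $\theta\ne0$, at least $N/4$ of the numbers $\theta\cdot z_j$ are positive. Indeed, the polynomial with coefficients $\theta$ has no root in at least $k-1$ of the $2(k-1)$ intervals $[2i-1,2i]$. For each such interval, $\theta\cdot z_{2i-1}$ and $\theta\cdot z_{2i}$ have opposite signs.

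Let $r\equiv2^{-1/N}$, and let $x_i\equiv2r^{-i}\in[2,4]$ for $i=0,\dots,N$. Put $c\equiv x_{N/2}$ and $o\equiv(c,0,\dots,0)$. Choose points $y_j\equiv o+a_jz_j$, with $a_j>0$, whose first coordinates run through the $x_i$ other than $c$. Add the point $y_0\equiv(1,0,\dots,0)$. Let $T\subset\{t_1>0\}$ be a box containing all of these points in its interior.

Let $\mu_0$ put mass $1/4$ on $y_0$, and masses on the other points such that $\mu_0(v\ge x_i)=1/x_i$. The total mass is $3/4$, and we compute all expectations on this scale. Each price $x_i$ earns $\pi^*=1$. Since $1/2=r^N\ge1-N(1-r)$,
\begin{equation}\label{e:gap}
W-\pi^*=\tfrac14+N(1-r)\le\tfrac32N(1-r).
\end{equation}

\smallskip\noindent\underline{Step 2: Limits of equilibria.} Take smooth positive densities on $T$ that converge weakly to $\mu_0$, and take any equilibrium for each. Consider the joint law of the type $t$, the message $M$, the belief $\beta$, and the price lottery $\tau$. With the Hausdorff metric on messages, these lie in a compact space. Pass to a subsequence along which the laws converge to a limit $P$.

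Under $P$, we have $t\in M$, the conditional law of $t$ given $(M,\beta,\tau)$ is $\beta$, and $\tau$ is concentrated on optimal prices for $\beta$. These prices lie in $\{1,x_0,\dots,x_N\}$. Consumer surplus, $W$, and $\pi^*$ all converge to their values under $P$.

Call $(M,\beta,\tau)$ \emph{central} if $o$ is in the interior of $M$ and $\beta(\{o\})>0$. Suppose that $(o,M,\beta,\tau)$ and $(t',M',\beta',\tau')$ are in the support of $P$ and that $o$ is in the interior of $M'$. Both are limits of equilibrium outcomes. By convexity, the messages converging to $M'$ eventually contain the types converging to $o$. Those types choose optimally, so
\[
\int(c-p)^+\,d\tau\ge\int(c-p)^+\,d\tau'.
\]
By symmetry, $\bar p\equiv\int\min\{p,c\}\,d\tau$ takes a single value on almost all central triples.

\smallskip\noindent\underline{Step 3: The loss.} Under $P$, let $\Pi\ge1$ be the profit, $\Pi'$ the profit from triples that are not central, and $L$ the deadweight loss. The consumers' shortfall is $W-\pi^*-u=(\Pi-1)+L$.

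If $\beta(v=x_i)=0$, then the price $x_i$ earns at most $r\pi(\beta)$. Since that price earns $1$ in the aggregate,
\[
\Pi-1\ge(1-r)\,\E\big[\pi(\beta)\mathbf 1\{\beta(v=x_i)=0\}\big]\qquad\text{for every }i.
\]
The case $x_i=c$ bounds the profit from triples with $\beta(\{o\})=0$. If $o$ is not in the interior of $M$, then $M\subseteq\{t:\theta\cdot(t-o)\le0\}$ for some $\theta\ne0$. So $M$ omits at least a quarter of $y_1,\dots,y_N$. Averaging the inequality over their valuations bounds the profit from these triples. Together,
\[
\Pi'\le\frac{(1+4)(\Pi-1)}{1-r}.
\]

We next show that $\Pi'+3L\ge1/4$. This is clear if central triples have probability zero.

If $\bar p<2$, each central lottery sometimes charges $1$. The price $1$ is then optimal for these beliefs, so central triples earn at most the total mass $3/4$. Hence $\Pi'\ge1/4$.

If $\bar p\ge2$, each central lottery exceeds $1$ with probability at least $1/3$, because $c<4$. The other triples have mass at most $\Pi'$, because $\pi(\beta)\ge1$. So a mass of at least $1/4-\Pi'$ of type $y_0$ is in central triples, and $L\ge(1/4-\Pi')/3$.

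It follows that $1/4\le5(\Pi-1+L)/(1-r)$. By \eqref{e:gap},
\[
\frac{W-\pi^*-u}{W-\pi^*}\ge\frac{(1-r)/20}{\frac32N(1-r)}=\frac1{120(k-1)}>\frac1{120k}.
\]
This holds for every limit of equilibria. So every density far enough along the sequence has the stated property.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:oligopoly}]
For each territory of positive probability, apply Proposition~\ref{p:pure} to the type space $T_i$, the prior $\mu(\cdot\mid T_i)$, and the polyhedral valuation $m_i$. A type with $m_i(t)>0$ sends firm $i$ her message from that equilibrium. In all other cases, including territories of probability zero, she sends a firm $\{t\}$.

After a retained message, firm $i$ charges the corresponding price. After any other message $M$, it believes in a type $t$ that maximizes $m_i$ on $M$, believes that this type sent her equilibrium messages to the other firms, and charges $\max\{m_i(t),0\}$.

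If $m_i(t)>0$, all of firm $i$'s rivals charge zero. Firm $i$ then faces the monopoly problem with valuation $m_i$, so its prices are optimal. If $m_i(t)\le0$, some other option $j$ has the highest value and is priced at no more than $m_j(t)$. That option gives the consumer at least $v_i(t)$, so firm $i$ cannot sell at a positive price.

Each firm's price depends only on the message that it receives, and each type already obtains the lowest price available to her from every firm. She therefore has no profitable deviation, even one that changes several messages.

The allocation is efficient. Firm $i$ earns at most $\pi_i^*+(\int_{T_i}m_i\,d\mu-\pi_i^*)/k+\varepsilon/n$. Under the hyperplane condition, the bound is $\pi_i^*+\varepsilon/n$. Subtracting these profits from $W$ gives both claims.
\end{proof}

\begin{proof}[Proof of Observations \ref{o:square} and \ref{o:cube}]
In the square, $t_2$ is independent of $v$, and $W-\pi^*=1/4$. Apply Propositions \ref{p:exact}(a) and \ref{p:pure}.

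In the cube, condition on $T_i$ and let $j$ be the second-best firm. Given $j$ and the margin $m=t_i-t_j$, the density of $t_j$ is proportional to $t_j^{n-2}$ on $[0,1-m]$. Hence $j$ and $\xi\equiv t_j/(1-m)$ are jointly independent of $m$. They determine the hyperplane $\{t':\xi t_i'+(1-\xi)t_j'=\xi\}$, which contains $t$. So Proposition~\ref{p:oligopoly} applies with no loss. Finally, $W=n/(n+1)$, and the gap between the two highest values exceeds $p$ with probability $(1-p)^n$. Thus $\sum_i\pi_i^*=\max_pp(1-p)^n=n^n/(n+1)^{n+1}$.
\end{proof}

\end{document}
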